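\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Kup}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\underline{\operatorname{Rep}}}
\newcommand{\cob}{\mathbf{Cob}}
\newcommand{\nc}{\mathsf{nc}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\svect}{\mathrm{svect}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\bS}{\overline{\Sigma}}
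\newcommand{\co}{\colon}

\begin{document}

\title{Completing the non-compact (2+1)-TQFTs of chromatic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino, Geer, Patureau-Mirand and Virelizier associate a non-compact (2+1)-TQFT to every chromatic category, and show that it extends to all cobordisms only if the category is semisimple with nonzero dimension. We determine what happens when the state spaces may be enlarged. A completion of their theory is a genuine TQFT which contains it and has the same invariants of closed 3-manifolds. In positive characteristic, every chromatic category has a completion in finite dimensional vector spaces. In characteristic zero, every chromatic category has a completion in Deligne's category $\Rep(S_{-1})$, and there is one in vector spaces or super vector spaces only if the category is semisimple with nonzero dimension. Outside that case, and over an algebraically closed field, a linear symmetric monoidal category receives a completion if and only if it contains an \'etale algebra of dimension $-1$. The construction applies to all finite dimensional non-compact TQFTs.
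\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Atiyah's axioms \cite{At} require a TQFT to assign a linear map to every cobordism. The Turaev--Viro theory \cite{TV} meets this requirement, but its non-semisimple analogue does not. In \cite{CGPV}, Costantino, Geer, Patureau-Mirand and Virelizier associate to a chromatic category $\cc$, for example a spherical finite tensor category, a finite dimensional \emph{non-compact} TQFT $\Sk_\cc$. It is defined on the cobordisms all of whose components have nonempty source, its state spaces are admissible skein modules, and it computes the invariant $\Kup_\cc$ of closed 3-manifolds from \cite{CGPT}. Their main theorem also says that $\Sk_\cc$ extends to all cobordisms if and only if $\cc$ is semisimple with nonzero dimension.

This theory has since been given open-closed \cite{RW} and graded \cite{CGHP2} counterparts, and $\Kup_\cc$ has been identified with the renormalized Reshetikhin--Turaev invariant of the Drinfeld center \cite{BCG}. The TQFTs of non-semisimple modular categories \cite{DGGPR} have been extended to circles \cite{La,DR}. As far as we know, the restriction on cobordisms has not been removed from these non-semisimple theories. The reason usually given is that their invariants vanish on $S^2\times S^1$, whereas a TQFT sends this manifold to the dimension of a state space, see \cite{Ke,BD}. Kerler \cite{Ke} deals with this by weakening functoriality, which leads to half-projective TQFTs.

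In this paper we keep the axioms and enlarge the state spaces. A \emph{completion} of $\Sk_\cc$ is a genuine TQFT which contains the whole functor $\Sk_\cc$ as a subtheory and whose value on closed connected manifolds is $\Kup_\cc$, up to a nonzero constant. Our main result, Theorem~\ref{T:main}, decides when there is one. It has three parts.

First, over a field of characteristic $p>0$, \emph{every} chromatic category has a completion with values in finite dimensional vector spaces. The state space of a connected surface grows by a factor of at most $2p$. Second, in characteristic zero every chromatic category has a completion with values in Deligne's semisimple category $\Rep(S_{-1})$. On the other hand, a completion with values in vector spaces or super vector spaces exists only when $\cc$ is semisimple with nonzero dimension. So in characteristic zero the obstruction of \cite{CGPV} survives every enlargement of the state spaces that preserves the invariant, even when the dimension argument above does not apply. Third, one criterion explains both statements. If the field is algebraically closed and $\Sk_\cc$ does not already extend, then a target category receives a completion exactly when it contains an \'etale algebra of dimension $-1$.

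The existence statements come from Theorem~\ref{T:construction}, which applies to any finite dimensional non-compact TQFT. The cylinder defines a pairing on the state spaces, which is degenerate in general. We add the dual of its radical, and then replace each piece by ``zero copies'' of itself, one of which is the original. Multiplicity zero cancels all the contractions that the non-compact theory cannot evaluate. For the converse we use the handle operator on the state space of the torus. In characteristic zero we prove that it is never nilpotent (Proposition~\ref{P:handle}), by computing $\Sk_\cc$ on the product of a punctured surface with a circle as the rank of an idempotent. Finally, we show that the mapping class group representations alone meet no such obstruction (Proposition~\ref{P:mcg}).

The construction borrows the idea of giving cycles the weight zero from \cite{Ke}, and its shape from the classical trivial extension of an algebra by its dual. The use of the handle operator is in the spirit of \cite{Sa}. Proposition~\ref{P:handle} is a topological relative of the existence of simple projective objects in modular categories of characteristic zero \cite{GR}. Our completions are not once-extended theories, so they do not conflict with the semisimplicity theorems of \cite{BDSV,Li}. We leave one question open: in characteristic zero, we do not know whether $\Sk_\cc$ always embeds in a TQFT of (super) vector spaces whose closed invariants are allowed to differ from $\Kup_\cc$.

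\medskip
Throughout, $\kk$ is a field and manifolds are smooth, compact and oriented.

\section{Completions}\label{S:completions}

In this section we fix terminology, list the results of \cite{CGPV} that we use, and state the main theorem.

\subsection{TQFTs and target categories}
Let $\cob$ be the symmetric monoidal category of closed surfaces and 3-dimensional cobordisms, and let $\cob^\nc$ be the subcategory of cobordisms in which each component has nonempty source. We write $\bS$ for $\Sigma$ with the opposite orientation. For a connected cobordism $M$, we denote by $\dot M$ the complement of an open ball in $M$, the new sphere being incoming.

A \emph{target category} is an additive, idempotent complete, $\kk$-linear symmetric monoidal category $\aaa$ with finite dimensional hom-spaces and $\End(\un)=\kk$. Examples are the categories $\vect_\kk$ and $\svect_\kk$ of finite dimensional vector spaces and super vector spaces. We regard a finite dimensional vector space $U$ as the object $U\otimes\un$ of $\aaa$. A \emph{TQFT} with values in $\aaa$ is a symmetric monoidal functor $\cob\to\aaa$. A \emph{finite dimensional non-compact TQFT} is a symmetric monoidal functor $\cob^\nc\to\vect_\kk$.

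We often describe morphisms of $\aaa$ by formulas involving elements. These stand for the composites of structure morphisms and symmetries that they define.

\subsection{\'Etale algebras}\label{SS:etale}
An \emph{\'etale algebra} in $\aaa$ is a commutative unital algebra $A$ with a morphism $\tau\co A\to\un$ such that the pairing $\tau(aa')$ is non-degenerate and its copairing $\sum_i a_i\otimes a^i$ satisfies $\sum_i a_ia^i=1$. Then $\tau(a)$ is the trace of multiplication by $a$, and $\dim A=\tau(1)$. Finite products and direct factors of \'etale algebras are \'etale.

In characteristic $p>0$, the algebra $\kk^{p-1}$ is \'etale of dimension $-1$. In characteristic zero, Deligne's target category $\Rep(S_{-1})$ is semisimple abelian and is freely generated by an \'etale algebra of dimension $-1$ (see \cite[Th\'eor\`eme 2.18 and Proposition 8.3]{De2}).

\begin{lemma}\label{L:super}
In characteristic zero, the dimension of an \'etale algebra in $\svect_\kk$ is a non-negative integer.
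\end{lemma}
\begin{proof}
If $a$ is odd, then $aa'$ is nilpotent for every homogeneous $a'$, so $\tau(aa')=0$. Hence $a=0$, and the algebra is purely even.
\end{proof}

\subsection{The TQFT of a chromatic category}\label{SS:chromatic}
Let $\cc$ be a chromatic category \cite[Section 1.8]{CGPV}. Thus $\cc$ is $\kk$-linear and pivotal, with finite dimensional hom-spaces and $\End(\un)=\kk$, and its nonzero morphisms to $\un$ are epimorphisms. It carries a non-degenerate m-trace $\mt$ on the ideal of projective objects, and it has a nonzero projective generator $G$ with a chromatic map.

For $P$ projective, let $\{u^a\}\subset\Hom(P,\un)$ and $\{u_a\}\subset\Hom(\un,P)$ be bases with $\mt_P(u_au^b)=\delta_{a,b}$, and put $\Lambda_P=\sum_au_au^a$. By \cite[Lemma 1.1]{CGPV}, we have $\Lambda_{P^*}=(\Lambda_P)^*$ and
\begin{equation}\label{E:nat}
\sum_a u^a\otimes_\kk xu_a=\sum_a u^ax\otimes_\kk u_a\qquad\text{for all }x\in\End(P).
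\end{equation}
By \cite[Lemma 1.2]{CGPV}, there is a chromatic map $\chr\in\End(G\otimes G)$ such that, for all $X\in\cc$,
\begin{equation}\label{E:chr}
(\id_X\otimes\mathrm{ev}\otimes\id_G)(\Lambda_{X\otimes G^*}\otimes\chr)(\id_X\otimes\mathrm{coev}\otimes\id_G)=\id_{X\otimes G},
\end{equation}
where $\mathrm{ev}\co G^*\otimes G\to\un$ and $\mathrm{coev}\co\un\to G^*\otimes G$ are the duality morphisms.

We call $\cc$ \emph{singular} unless it is semisimple with nonzero dimension. We use the following results from \cite[Theorems 3.3 and 3.5, Sections 3.3 and 3.5]{CGPV}.
\begin{enumerate}
\item[(S1)] There is a finite dimensional non-compact TQFT $\Sk_\cc$ whose state spaces are the skein modules of $\cc$-colored graphs having a projective strand in each component. Handles act as follows.
\begin{itemize}
\item A 1-handle adds its belt circle, colored by $G$. The circle is joined by a coupon $\chr$ to any $G$-colored strand brought parallel to it on its right.
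\item A 2-handle cuts the strands crossing its attaching circle, whose total color must be a projective object $P$. It caps them with $u^a$ on one side and $u_a$ on the other, and sums over $a$.
\item A 3-handle applies the nonzero form $F'\co\Sk_\cc(S^2)\to\kk$ which sends the closure of $x\in\End(P)$ to $\mt_P(x)$.
\end{itemize}
\item[(S2)] For every closed connected 3-manifold $M$, we have $\Sk_\cc(\dot M)=\Kup_\cc(M)F'$.
\item[(S3)] If $\cc$ is not singular, then $\Sk_\cc$ extends to a TQFT, and $F'$ is nonzero on the vector assigned to the ball $\emptyset\to S^2$. If $\cc$ is singular, then $\Sk_\cc$ vanishes on the three-holed sphere $S^2\sqcup S^2\to S^2$.
\end{enumerate}

\subsection{The main theorem}

\begin{definition}
A \emph{completion} of $\Sk_\cc$ with values in a target category $\aaa$ is a TQFT $Z\co\cob\to\aaa$ together with a monoidal natural transformation $\iota\co\Sk_\cc\to Z|_{\cob^\nc}$ such that:
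\begin{itemize}
\item each $\iota_\Sigma\co\Sk_\cc(\Sigma)\to Z(\Sigma)$ is a split monomorphism;
\item for some $\kappa\in\kk^\times$, we have $Z(M)=\kappa\,\Kup_\cc(M)$ for all closed connected 3-manifolds $M$.
\end{itemize}
\end{definition}

By (S2) and (S3), when $\cc$ is not singular, the extension of \cite{CGPV} is a completion with $\iota=\id$.

\begin{theorem}\label{T:main}
Let $\cc$ be a chromatic category over $\kk$.
\begin{enumerate}
\item[(a)] If $\kk$ has characteristic $p>0$, then $\Sk_\cc$ has a completion $Z\co\cob\to\vect_\kk$ such that $\dim_\kk Z(\Sigma)\le 2p\dim_\kk\Sk_\cc(\Sigma)$ for every connected surface $\Sigma$.
\item[(b)] If $\kk$ has characteristic zero, then $\Sk_\cc$ has a completion with values in $\Rep(S_{-1})$. It has one with values in $\vect_\kk$, or in $\svect_\kk$, if and only if $\cc$ is semisimple with nonzero dimension.
\item[(c)] If $\kk$ is algebraically closed and $\cc$ is singular, then $\Sk_\cc$ has a completion with values in $\aaa$ if and only if $\aaa$ contains an \'etale algebra of dimension $-1$.
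\end{enumerate}
\end{theorem}

We prove Theorem~\ref{T:main} in Section~\ref{SS:proof-main}. By \cite[Theorem 1.6]{CGPV}, it applies to all spherical finite tensor categories over algebraically closed fields.

\section{Completions from \'etale algebras}\label{S:construction}

Throughout this section, $V$ is any finite dimensional non-compact TQFT, and the letter $\Sigma$ denotes a nonempty connected closed surface.

\subsection{The radical}
Let $C_\Sigma\co\Sigma\sqcup\bS\to\emptyset$ be the cylinder. It defines a pairing $\langle\,,\rangle\co V(\Sigma)\otimes V(\bS)\to\kk$, which is symmetric under the exchange of $\Sigma$ and $\bS$. Set
\[
W(\Sigma)=V(\bS)^*,\qquad \beta\co V(\Sigma)\to W(\Sigma),\ v\mapsto\langle v,-\rangle,\qquad N(\Sigma)=\ker\beta .
\]
We call $N(\Sigma)$ the \emph{radical} of $V(\Sigma)$.

\begin{theorem}\label{T:construction}
Let $s\in N(S^2)$, and let $A$ be an \'etale algebra of dimension $-1$ in a target category $\aaa$. There are a TQFT $Z\co\cob\to\aaa$ and a monoidal natural transformation $\iota\co V\to Z|_{\cob^\nc}$, whose components are split monomorphisms, such that
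\[
Z(\Sigma)\cong\bigl(V(\Sigma)\oplus N(\bS)^*\bigr)\otimes(\un\oplus A)\qquad\text{and}\qquad Z(M)=V(\dot M)(s)
\]
for all connected $\Sigma$ and all closed connected $M$. If $\beta=0$ for all $\Sigma$, then $A$ may be any dualizable object of dimension $-1$.
\end{theorem}

The proof occupies the rest of the section. We treat $s=0$ first and the general case in Section~\ref{SS:closed}.

\subsection{TQFTs from multilinear forms}
A \emph{block} is a connected cobordism $M\co\Sigma_1\sqcup\dots\sqcup\Sigma_n\to\emptyset$ with $n\ge0$. Every connected cobordism arises from a block by declaring some boundary components to be outgoing, in which case $\Sigma_i$ becomes the target component $\bS_i$. The following reformulation of the axioms is standard.

\begin{lemma}\label{L:forms}
Suppose given objects $Z(\Sigma)\in\aaa$ and, for each block $M$, a morphism $Z_M\co\bigotimes_iZ(\Sigma_i)\to\un$ which depends only on the class of $M$ in $\cob$ and is compatible with renumbering the boundary. Assume that:
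\begin{enumerate}
\item[(G0)] $Z_{C_\Sigma}$ is a non-degenerate pairing, with copairing $\gamma_\Sigma\co\un\to Z(\Sigma)\otimes Z(\bS)$;
\item[(G1)] if $M$ is obtained by gluing two blocks $M'$, $M''$ along boundary components $\Sigma$, $\bS$, then $Z_M$ is obtained by inserting $\gamma_\Sigma$ into $Z_{M'}\otimes Z_{M''}$;
\item[(G2)] if $M$ is obtained by gluing two boundary components $\Sigma$, $\bS$ of one block $M'$, then $Z_M$ is obtained by inserting $\gamma_\Sigma$ into $Z_{M'}$.
\end{enumerate}
Then there is a TQFT $Z$ with these state spaces such that $Z(M)=Z_M$ for all blocks.
\end{lemma}
\begin{proof}
For a connected cobordism, use the copairings to turn the appropriate arguments of $Z_M$ into outputs. Extend by tensor products. Identities are preserved by (G0). A composition glues finitely many pairs of boundary components. Gluing them one at a time and using (G1) or (G2) at each step gives functoriality. Compatibility with renumbering makes the functor symmetric.
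\end{proof}

\subsection{The forms of a non-compact TQFT}
Let $M$ be a block. Let $x=(x_1,\dots,x_n)$ be a list in which each $x_i$ is taken either in $V(\Sigma_i)$ or in $W(\Sigma_i)$, and assume that the set $I$ of indices of the first kind is nonempty. Then $M$ defines a morphism $M_I\co\bigsqcup_{i\in I}\Sigma_i\to\bigsqcup_{j\notin I}\bS_j$ of $\cob^\nc$, and we put
\[
T_M(x)=\Bigl(\bigotimes_{j\notin I}x_j\Bigr)\Bigl(V(M_I)\bigl(\textstyle\bigotimes_{i\in I}x_i\bigr)\Bigr)\in\kk .
\]

For each $\Sigma$, choose a linear complement $Q(\Sigma)$ of $N(\Sigma)$ in $V(\Sigma)$. No compatibility with diffeomorphisms is required. Let $L(\Sigma)\subset W(\Sigma)$ be the annihilator of $Q(\bS)$. Then
\[
V(\Sigma)=N(\Sigma)\oplus Q(\Sigma),\qquad W(\Sigma)=L(\Sigma)\oplus\beta Q(\Sigma),
\]
and the pairings $Q(\Sigma)\otimes Q(\bS)\to\kk$ and $L(\Sigma)\otimes N(\bS)\to\kk$ are perfect. Choose dual bases $\{q_a\}\subset Q(\Sigma)$, $\{q^a\}\subset Q(\bS)$ and $\{\lambda_c\}\subset L(\Sigma)$, $\{\nu^c\}\subset N(\bS)$.

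\begin{lemma}\label{L:T}
\begin{enumerate}
\item[(a)] If a list has at least two entries in $V$, then replacing one of them by its image under $\beta$ does not change $T_M$. In particular, $T_M$ vanishes if one entry lies in $N$ and another lies in $V$.
\item[(b)] In the situation of {\rm(G1)}, let $x'$ and $x''$ be lists for the other boundary components of $M'$ and $M''$, and assume that $x'$ has an entry in $V$. Then
\begin{equation}\label{E:tree}
T_M(x',x'')=\sum_cT_{M'}(x',\lambda_c)\,T_{M''}(\nu^c,x'')+\sum_aT_{M'}(x',q_a)\,T_{M''}(q^a,x'').
\end{equation}
The first sum vanishes if $x''$ has an entry in $V$, and the second vanishes if $x'$ has an entry in $N$.
\item[(c)] In the situation of {\rm(G2)}, if $x$ has an entry in $V$, then
\begin{equation}\label{E:loop}
T_M(x)=\sum_aT_{M'}(x,q_a,q^a).
\end{equation}
In particular, if a block $M$ contains a non-separating connected closed surface, then $T_M$ vanishes on all lists having an entry in $N$.
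\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $i\in I$ and $I\neq\{i\}$, then $M_I$ is obtained from $M_{I\setminus\{i\}}\sqcup\id_{\Sigma_i}$ by composing with the cylinder $\bS_i\sqcup\Sigma_i\to\emptyset$. All these cobordisms lie in $\cob^\nc$, so we may apply $V$.

(b) Regard the gluing surface as outgoing for $M'$ and incoming for $M''$. Both pieces then lie in $\cob^\nc$. Expand the composite in the basis $\{\nu^c\}\cup\{q^a\}$ of $V(\bS)$, whose dual basis is $\{\lambda_c\}\cup\{\beta q_a\}$, and use (a).

(c) Regard both glued components as outgoing for $M'$, so that $M$ is obtained by composing with a cylinder. As an element of $W(\Sigma)\otimes W(\bS)$, the pairing defined by this cylinder is $\sum_a\beta q_a\otimes\beta q^a$. Now use (a).
\end{proof}

\subsection{The new state spaces and forms}
We make the object $\un\oplus A$, which has dimension zero, into a commutative algebra in two ways.

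Let $B=\un\times A$ be the product \'etale algebra, with form $\tau$ and copairing $\sum_ib_i\otimes b^i$. Let $e\co\un\to B$ be the idempotent of the first factor. Then $b\mapsto\tau(eb)$ is an algebra morphism, $\tau(e)=1$, and
\begin{equation}\label{E:B}
\sum_i\tau(bb_i)\,\tau(b^ib')=\tau(bb'),\qquad\sum_ib_ib^i=1,\qquad\tau(1)=0 .
\end{equation}

Let $R=\un\oplus A$ be the algebra whose unit is the first summand and in which $A$ has square zero. Let $\alpha\co R\to\un$ be the projection. It is an algebra morphism, and we also view it as a morphism $\un\to R^*$. Write $\sum_jr_j\otimes r^j\co\un\to R\otimes R^*$ for the coevaluation. Multiplication by $A$ is strictly triangular on $\un\oplus A$, so the trace of multiplication by $r$ is $\alpha(r)\dim R=0$. Thus, with $\xi$ in $R^*$,
\begin{equation}\label{E:R}
\sum_j\xi(rr_j)\,r^j(r')=\xi(rr'),\qquad\sum_jr^j(rr_j)=0 .
\end{equation}

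Define
\begin{equation}\label{E:Z}
Z(\Sigma)=\bigl(N(\Sigma)\otimes R^*\bigr)\oplus\bigl(Q(\Sigma)\otimes B\bigr)\oplus\bigl(L(\Sigma)\otimes R\bigr).
\end{equation}
The pairing $\tau$ makes $A$ self-dual, so this object is as stated in Theorem~\ref{T:construction}. If $\beta=0$, then $Q=0$ and the algebra $B$ plays no role. We then need only that $A$ is dualizable of dimension $-1$, and the first summand is $V(\Sigma)\otimes(\un\oplus A^*)$.

Consider a list $z$ of arguments, each lying in one of the three summands of \eqref{E:Z}. We say that $z$ is
\begin{itemize}
\item of \emph{type $L$} if all its entries lie in $L\otimes R$ (this includes the empty list);
\item of \emph{type $N$} if exactly one entry lies in $N\otimes R^*$ and all the others lie in $L\otimes R$;
\item of \emph{type $Q$} if some entry lies in $Q\otimes B$ and none lies in $N\otimes R^*$;
\item \emph{null} otherwise.
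\end{itemize}
A list containing a null list is null. Let $x$ be the list of the vector space components of $z$. Let $b$ and $r$ be the products of its components in $B$ and in $R$, an empty product being $1$. In type $N$, let $\xi$ be its component in $R^*$. For a block $M$, set
\begin{equation}\label{E:ZM}
Z_M(z)=\begin{cases}
T_M(x)\,\xi(r)&\text{if $z$ is of type $N$,}\\
T_M(x)\,\tau(b)\,\alpha(r)&\text{if $z$ is of type $Q$,}\\
0&\text{if $z$ is of type $L$ or null.}
\end{cases}
\end{equation}
These forms depend only on the class of $M$. They are compatible with renumbering because $B$ and $R$ are commutative.

\begin{lemma}\label{L:gluing}
The forms \eqref{E:ZM} satisfy {\rm(G0)}, {\rm(G1)} and {\rm(G2)}.
\end{lemma}
\begin{proof}
(G0) The form $Z_{C_\Sigma}$ pairs $N\otimes R^*$ perfectly with $L\otimes R$, and $Q\otimes B$ perfectly with $Q\otimes B$. Its other components vanish; for $Q\otimes B$ against $L\otimes R$, this is the definition of $L$. The copairing is therefore $\gamma^{LN}+\gamma^{QQ}+\gamma^{NL}$, where
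\[
\gamma^{LN}=\sum_{c,j}(\lambda_c\otimes r_j)\otimes(\nu^c\otimes r^j),\qquad
\gamma^{QQ}=\sum_{a,i}(q_a\otimes b_i)\otimes(q^a\otimes b^i),
\]
and $\gamma^{NL}$ is the flip of the term $\gamma^{LN}$ for $\bS$.

(G1) Let $z'$ and $z''$ be the lists for the other boundary components of $M'$ and $M''$. We denote their components by $x',b',r',\xi'$ and $x'',b'',r'',\xi''$. If one of the lists is null, both sides vanish. Up to exchanging $M'$ and $M''$, the following pairs of types remain.

\emph{Types $(L,L)$.} Here $Z_M=0$. The terms $\gamma^{LN}$ and $\gamma^{NL}$ leave one of the two lists of type $L$, so they contribute zero. The term $\gamma^{QQ}$ contributes a multiple of $\sum_i\tau(b_i)\tau(b^i)=\tau(1)=0$.

\emph{Types $(N,L)$.} Only $\gamma^{LN}$ keeps the first list from being null. By \eqref{E:R}, it contributes
\[
\sum_cT_{M'}(x',\lambda_c)\,T_{M''}(\nu^c,x'')\ \xi'(r'r'').
\]
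This is $Z_M(z',z'')$, because the second sum in \eqref{E:tree} vanishes.

\emph{Types $(Q,L)$.} The term $\gamma^{NL}$ makes the first list null. The term $\gamma^{LN}$ contributes the first sum of \eqref{E:tree} multiplied by
\[
\tau(b')\sum_j\alpha(r'r_j)\,r^j(r'')=\tau(b')\,\alpha(r'r'').
\]
The term $\gamma^{QQ}$ contributes the second sum of \eqref{E:tree} multiplied by
\[
\alpha(r')\,\alpha(r'')\sum_i\tau(b'b_i)\,\tau(b^i)=\tau(b')\,\alpha(r'r'').
\]
The total is $Z_M(z',z'')$.

\emph{Types $(Q,Q)$.} Only $\gamma^{QQ}$ contributes. It gives the second sum of \eqref{E:tree} multiplied by $\tau(b'b'')\alpha(r'r'')$. This is $Z_M(z',z'')$, because the first sum in \eqref{E:tree} vanishes.

\emph{Types $(N,N)$ and $(N,Q)$.} The combined list is null, so $Z_M=0$. Each term of the copairing makes one of the two lists null.

(G2) Let $z$ be the list for the boundary of $M$. If it is null, both sides vanish.

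\emph{Type $N$.} Each term of the copairing makes the list null, and $Z_M(z)=0$ by Lemma~\ref{L:T}(c).

\emph{Type $Q$.} Only $\gamma^{QQ}$ contributes. It gives $\sum_aT_{M'}(x,q_a,q^a)\sum_i\tau(bb_ib^i)\,\alpha(r)$, which is $Z_M(z)$ by \eqref{E:loop} and \eqref{E:B}.

\emph{Type $L$.} Here $Z_M(z)=0$. The term $\gamma^{QQ}$ contributes a multiple of $\sum_i\tau(b_ib^i)=\tau(1)=0$. Each of $\gamma^{LN}$ and $\gamma^{NL}$ contributes a multiple of $\sum_jr^j(rr_j)=0$.
\end{proof}

By Lemma~\ref{L:forms} we obtain a TQFT $Z$. It vanishes on closed connected manifolds, since the empty list is of type $L$.

\subsection{The embedding}
Define $\iota\co V(\Sigma)\to Z(\Sigma)$ and $\pi\co Z(\Sigma)\to W(\Sigma)$ by
\[
\iota(\nu+q)=\nu\otimes\alpha+q\otimes e,\qquad
\pi(\nu\otimes\xi)=0,\quad\pi(q\otimes b)=\tau(eb)\,\beta q,\quad\pi(\lambda\otimes r)=\alpha(r)\,\lambda,
\]
and extend $\iota$ to disconnected surfaces by tensor products. Then $\iota$ is a split monomorphism and $\pi\iota=\beta$. We claim that for every block $M$ and every $v\in V(\Sigma_1)$,
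\begin{equation}\label{E:embed}
Z_M(\iota v,z_2,\dots,z_n)=T_M(v,\pi z_2,\dots,\pi z_n).
\end{equation}
If some $z_i$ lies in $N\otimes R^*$, both sides vanish. Assume that none does. For $v\in N$, the identity is \eqref{E:ZM} when all the $z_i$ lie in $L\otimes R$, and otherwise both sides vanish by Lemma~\ref{L:T}(a). For $v\in Q$, it follows from Lemma~\ref{L:T}(a) and the multiplicativity of $\alpha$ and of $b\mapsto\tau(eb)$. This proves \eqref{E:embed}.

For the cylinder, \eqref{E:embed} reads $Z_{C_\Sigma}(\iota v,z)=(\pi z)(v)$. Now let $M$ be a connected cobordism with $m\ge1$ incoming components. Pair the outputs of $Z(M)(\iota v_1\otimes\dots\otimes\iota v_m)$ with a list $z$. By \eqref{E:embed} and Lemma~\ref{L:T}(a), the result is
\[
T_M(v_1,\beta v_2,\dots,\beta v_m,\pi z)=T_M(v_1,\dots,v_m,\pi z).
\]
This is also the pairing of $\iota V(M)(v_1\otimes\dots\otimes v_m)$ with $z$. By (G0), we get $Z(M)\iota=\iota V(M)$. This proves Theorem~\ref{T:construction} for $s=0$.

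\subsection{The values on closed manifolds}\label{SS:closed}
Let $s\in N(S^2)$. For a connected cobordism $M$, put $D(M)=Z(\dot M)(\iota s\otimes\id)$. By \eqref{E:embed} and Lemma~\ref{L:T}, we have:
\begin{enumerate}
\item[(i)] inserting $\iota s$ at two punctures of a connected cobordism gives zero;
\item[(ii)] $D(M)=0$ if $M$ contains a non-separating connected closed surface;
\item[(iii)] $D(M)\iota=0$ if $M$ has nonempty source.
\end{enumerate}
Let $n(M)$ be the number of outgoing components of $M$. Define
\[
Z^s(M)=Z(M)+\bigl(1-n(M)\bigr)D(M),
\]
and extend to all cobordisms by tensor products. The values on mapping cylinders are unchanged, so identities and symmetries are preserved.

To check functoriality, consider a composite $M$ which is connected, and which is glued from $m$ connected pieces $M_i$ along $l$ connected surfaces. By (i), composing the morphisms $Z^s(M_i)$ gives
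\[
Z(M)+\sum_{i=1}^m\bigl(1-n(M_i)\bigr)D(M)=Z(M)+\bigl(m-l-n(M)\bigr)D(M).
\]
If the gluing graph is a tree, then $m-l=1$. Otherwise one of the gluing surfaces is non-separating, and $D(M)=0$ by (ii). In both cases the result is $Z^s(M)$, so $Z^s$ is a TQFT.

By (iii), $\iota$ is also a natural transformation $V\to Z^s|_{\cob^\nc}$. For $M$ closed and connected, we have $Z^s(M)=D(M)=V(\dot M)(s)$. This completes the proof of Theorem~\ref{T:construction}.\qed

\begin{remark}
The proof never uses the dimension of the manifolds. Hence, in positive characteristic, every finite dimensional non-compact $(d+1)$-TQFT with $d\geq1$ is a subtheory of a genuine one. This includes the non-compact $(3+1)$-TQFTs of \cite{CGHP1}.
\end{remark}

\section{\'Etale algebras from completions}\label{S:obstruction}

In this section we prove the converse statements. Let $F_g$ be the closed surface of genus $g$, and let $F_g^\circ\co S^1\to\emptyset$ be the complement of an open disk in it.

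\subsection{The handle operator}
Let $V$ be a finite dimensional non-compact TQFT. Taking the product with $S^1$ of the two pairs of pants and of the disk $S^1\to\emptyset$, we obtain on $U=V(S^1\times S^1)$ a commutative product $\mu$, a cocommutative coproduct $\Delta$ and a counit $\varepsilon$. They satisfy the Frobenius relation, but $U$ need not have a unit. The \emph{handle operator} of $V$ is $H=\mu\Delta\in\End(U)$. We have
\begin{equation}\label{E:H}
H\mu=\mu(H\otimes\id),\qquad\Delta H=(H\otimes\id)\Delta=(\id\otimes H)\Delta,\qquad V(F_g^\circ\times S^1)=\varepsilon H^g .
\end{equation}

\begin{proposition}\label{P:etale}
Assume that $\kk$ is algebraically closed and that $H$ is not nilpotent. Let $Z\co\cob\to\aaa$ be a TQFT admitting a monoidal natural transformation $\iota\co V\to Z|_{\cob^\nc}$. If $Z(F_g\times S^1)=0$ for all large $g$, then $\aaa$ contains an \'etale algebra of dimension $-1$.
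\end{proposition}
\begin{proof}
The object $\Phi=Z(S^1\times S^1)$ is a commutative Frobenius algebra in $\aaa$, and $\iota\co U\to\Phi$ respects $\mu$, $\Delta$ and $\varepsilon$. On $\Phi$, the operator $H=\mu\Delta$ is multiplication by an element $h$ of the finite dimensional commutative algebra $\Hom(\un,\Phi)$, and $Z(F_g\times S^1)=\varepsilon(h^g)$.

By Fitting's lemma, there is an idempotent $f$, which is a polynomial in $h$ without constant term, such that $H$ is invertible on $f\Phi$ and nilpotent on $(1-f)\Phi$. Since $f=f^n$ for all $n\geq1$, the element $hf$ is a linear combination of arbitrarily high powers of $h$. Hence $\varepsilon(hf)=0$. On $f\Phi$, put
\[
\tau=\varepsilon H,\qquad\Delta'=(H^{-1}\otimes\id)\Delta .
\]
This is a Frobenius structure with $\mu\Delta'=\id$. So $f\Phi$ is \'etale, of dimension $\tau(f)=0$.

Let $U'=H^n(U)$ for large $n$. It is nonzero, $H$ is invertible on it, and $\iota$ maps it to $f\Phi$. By \eqref{E:H}, it is closed under $\mu$ and $\Delta$, so the same formulas define $\tau$ and $\Delta'$ on $U'$. The dual of the coalgebra $(U',\Delta',\tau)$ is a commutative unital algebra. By the Frobenius relation and $\mu\Delta'=\id$, the transpose of $\mu$ is a bimodule section of its product. This algebra is therefore separable, hence a nonempty product of copies of $\kk$. A projection to one factor gives an element $e\in U'$ with $\Delta'(e)=e\otimes e$ and $\tau(e)=1$.

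Write $e$ also for its image in $f\Phi$. Then $e^2=\mu\Delta'(e)=e$, so $e$ is an idempotent with $\tau(e)=1$. The direct factor $(f-e)\Phi$ of $f\Phi$ is \'etale, of dimension $\tau(f-e)=-1$.
\end{proof}

\begin{proposition}\label{P:handle}
Let $\cc$ be a chromatic category over a field of characteristic zero. Then $\Sk_\cc(F_g^\circ\times S^1)\neq0$ for all $g\ge1$. In particular, the handle operator of $\Sk_\cc$ is not nilpotent.
\end{proposition}

We prove Proposition~\ref{P:handle} in Section~\ref{SS:proof-handle}, after two algebraic lemmas.

\subsection{Morphisms to the unit}
Let $\cc$ be a chromatic category, and put $\UU(P)=\Hom(P,\un)$ for $P$ projective.

\begin{lemma}\label{L:inj}
There is a field extension $\mathbb{D}$ of $\kk$ acting on all the spaces $\UU(P)$ such that the monoidal product induces injective maps
\[
\UU(P_1)\otimes_{\mathbb{D}}\dots\otimes_{\mathbb{D}}\UU(P_n)\to\UU(P_1\otimes\dots\otimes P_n).
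\]
\end{lemma}
\begin{proof}
Nonzero morphisms to $\un$ are epimorphisms. This has two consequences. First, every element of $\UU(P')$ factors through any nonzero element of $\UU(P)$, so $\UU$ is a simple linear presheaf on the category of projective objects. Second, since tensoring preserves epimorphisms in a rigid category, $f\otimes f'\neq0$ for nonzero $f\in\UU(P)$ and $f'\in\UU(P')$.

Let $\mathbb{D}$ be the division algebra of endomorphisms of $\UU$. Since $f\otimes f'=f(\id\otimes f')=f'(f\otimes\id)$, naturality gives $d(f\otimes f')=d(f)\otimes f'=f\otimes d(f')$ for $d\in\mathbb{D}$. Hence $dd'$ and $d'd$ agree on $f\otimes f'$, and so $\mathbb{D}$ is commutative.

It suffices to prove injectivity for $n=2$. Suppose that $\sum_{j=1}^mf_j\otimes f'_j=0$, where the $f_j\in\UU(P_1)$ are $\mathbb{D}$-independent. The subpresheaf of $\UU^{\oplus m}$ generated by $(f_1,\dots,f_m)$ is all of $\UU^{\oplus m}$. Indeed, a proper subobject of this semisimple object is killed by a nonzero morphism to $\UU$, which would give a $\mathbb{D}$-linear relation. So for each $j$ there is a morphism $y$ from a projective object to $P_1$ with $f_jy\neq0$ and $f_iy=0$ for $i\neq j$. Then $f_jy\otimes f'_j=0$, and therefore $f'_j=0$.
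\end{proof}

\subsection{An idempotent}\label{SS:idempotent}
Let $\{x_i\}$ and $\{x^i\}$ be bases of $\End(G)$ with $\mt_G(x_ix^j)=\delta_{i,j}$. They correspond, by duality, to dual bases of $\Hom(\un,G\otimes G^*)$ and $\Hom(G\otimes G^*,\un)$. By cyclicity of $\mt$, the tensor $\sum_ix_i\otimes_\kk x^i$ is symmetric, and
\begin{equation}\label{E:casimir}
\sum_ix_i\otimes_\kk yx^i=\sum_ix_iy\otimes_\kk x^i\qquad\text{for all }y\in\End(G).
\end{equation}
Equation \eqref{E:chr} for $X=G$ becomes
\begin{equation}\label{E:chrG}
\sum_i(x^i\otimes\id_G)\,\chr\,(x_i\otimes\id_G)=\id_{G\otimes G}.
\end{equation}
Equation \eqref{E:chr} for $X=\un$ shows that $\Lambda_{G^*}\neq0$, and so $\Lambda_G\neq0$.

Let $n\geq1$. Let $X$ be a monoidal product, in any order, of $n$ factors $G\otimes G$ and $n$ factors $G^*$, the factors of each kind being numbered from $1$ to $n$. Define $\Pi_j\in\End(X)$ as the sum over $i$ of the endomorphisms which act by $\chr(x_i\otimes\id_G)$ on the $j$-th factor $G\otimes G$, by $(x^i)^*$ on the $j$-th factor $G^*$, and by the identity elsewhere.

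\begin{lemma}\label{L:idem}
The endomorphism $\Pi=\Pi_1\cdots\Pi_n$ of $X$ is a nonzero idempotent.
\end{lemma}
\begin{proof}
The $\Pi_j$ act on different factors, so they commute. We display only the two factors on which $\Pi_j$ acts. By \eqref{E:casimir} and then \eqref{E:chrG},
\begin{align*}
\Pi_j^2&=\sum_{i,m}\chr(x_i\otimes\id)\,\chr(x_m\otimes\id)\otimes(x^mx^i)^*\\
&=\sum_i\chr(x_i\otimes\id)\Bigl(\sum_m(x^m\otimes\id)\,\chr\,(x_m\otimes\id)\Bigr)\otimes(x^i)^*=\Pi_j .
\end{align*}
So $\Pi$ is idempotent.

Let $\{u^a\}$ and $\{u_a\}$ be the dual bases of Section~\ref{SS:chromatic} for $P=G$, and pick a nonzero $f\in\UU(G)$. Define $\omega\co X\to\un$ as the sum over $a_1,\dots,a_n$ of the morphisms which are $u^{a_j}\otimes f$ on the $j$-th factor $G\otimes G$ and $(u_{a_j})^*$ on the $j$-th factor $G^*$, for all $j$. By \eqref{E:nat} and \eqref{E:chrG},
\[
\sum_{a,i}(u^a\otimes f)\,\chr(x_i\otimes\id)\otimes(x^iu_a)^*
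=\sum_{a,i}(u^ax^i\otimes f)\,\chr(x_i\otimes\id)\otimes(u_a)^*
=\sum_a(u^a\otimes f)\otimes(u_a)^* .
\]
Hence $\omega\Pi_j=\omega$ for all $j$, and so $\omega\Pi=\omega$.

It remains to see that $\omega\neq0$. The element $\theta=\sum_au^a\otimes_{\mathbb{D}}(u_a)^*$ is nonzero, because its image in $\UU(G\otimes G^*)\cong\End(G)$ is $\Lambda_G$. The tensor product over $\mathbb{D}$ of $n$ copies of $\theta$ and $n$ copies of $f$ is therefore nonzero. After reordering its factors, it is sent to $\omega$ by the injective map of Lemma~\ref{L:inj}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:handle}}\label{SS:proof-handle}
Build $F_g^\circ$ from a collar of its boundary by attaching $2g$ bands along disjoint pairs of intervals, and then a disk. Each stage has a closed 1-manifold $Y$ as its outgoing boundary. We draw $Y\times S^1$ with $Y$ horizontal, and we call the upward circles $\{y\}\times S^1$ \emph{fibers}.

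Let $J_j^+$ and $J_j^-$ be the two free sides of the $j$-th band. These $4g$ arcs lie on the circle $Y_0$ to which the disk is attached, and they are separated by arcs of the original boundary. Choose a base point of $Y_0$ in one of these separating arcs. Reading along $Y_0$ from the base point, write $G\otimes G$ for each $J_j^+$ and $G^*$ for each $J_j^-$. This gives an object $X$ as in Section~\ref{SS:idempotent}, with $n=2g$.

Let $\Gamma$ be the following graph in the incoming torus. For each $j$, it has a fiber colored by $G$ just to the right of the right endpoint of $J_j^+$. It has one more fiber, colored by $X^*$, over the base point. We compute the image of $\Gamma$ using (S1).

Write $S^1=I\cup I'$ as a union of two arcs. The product of the $j$-th band with $S^1$ consists of a 1-handle, $\text{band}\times I$, followed by a 2-handle, $\text{band}\times I'$. The belt circle of the 1-handle is $\partial(\text{cocore}\times I)$. We orient it so that it runs up through $J_j^+\times I$ and down through $J_j^-\times I$. It is colored by $G$, and we join it by the coupon $\chr$ to the $G$-colored fiber next to $J_j^+$.

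The attaching circle of the 2-handle is $\partial(\text{core}\times I')$. It meets the belt circle in two points, with opposite signs, and meets no other strand. So the total color crossing it is $G\otimes G^*$. The 2-handle cuts the belt circle into two arcs, and closes them up in the disks $J_j^\pm\times I'$ with coupons $x_i$ and $x^i$, summed over $i$. The result has two new pieces:
\begin{itemize}
\item near $J_j^+\times S^1$, the closure along the fibers of $\chr(x_i\otimes\id_G)\in\End(G\otimes G)$;
\item in $J_j^-\times S^1$, the closure of $x^i$ along a downward circle, that is, the closure along a fiber of $(x^i)^*\in\End(G^*)$.
\end{itemize}
Hence, after all the bands, $\Gamma$ has become the closure along the fibers of $Y_0\times S^1$ of $\Pi\otimes\id_{X^*}\in\End(X\otimes X^*)$.

The product of the disk with $S^1$ consists of a 2-handle attached along $Y_0\times\{\mathrm{pt}\}$ and a 3-handle. For $P$ projective and $y\in\End(P)$, it sends the closure of $y$ along a fiber to $\sum_a\mt_P(yu_au^a)$. This is the trace of composition with $y$ on $\Hom(\un,P)$. Take $P=X\otimes X^*$, so that $\Hom(\un,P)\cong\End(X)$. By Lemma~\ref{L:idem}, we are taking the trace of a nonzero idempotent operator, and
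\[
\Sk_\cc(F_g^\circ\times S^1)(\Gamma)=\dim_\kk\bigl(\Pi\circ\End(X)\bigr)\cdot1_\kk
\]
is a positive integer. It is nonzero in characteristic zero. The last assertion of the proposition follows from \eqref{E:H}.\qed

\section{The main theorem and mapping class groups}\label{S:end}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof-main}
If $\cc$ is not singular, then the extension in (S3) is a completion in $\vect_\kk$, and hence in every target category. So assume that $\cc$ is singular, and put $V=\Sk_\cc$.

The cylinder $S^2\sqcup S^2\to\emptyset$ factors through the three-holed sphere. By (S3), we get $N(S^2)=V(S^2)$. Choose $s\in V(S^2)$ with $F'(s)=1$. By (S2),
\begin{equation}\label{E:s}
V(\dot M)(s)=\Kup_\cc(M)
\end{equation}
for all closed connected $M$. Thus Theorem~\ref{T:construction} gives a completion, with $\kappa=1$, in every target category containing an \'etale algebra of dimension $-1$. This proves the ``if'' part of (c) and, by Section~\ref{SS:etale}, the first assertion of (b). With $A=\kk^{p-1}$ it also proves (a). Indeed, $\Sigma$ and $\bS$ are diffeomorphic, so
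\[
\dim_\kk Z(\Sigma)=p\bigl(\dim_\kk V(\Sigma)+\dim_\kk N(\bS)\bigr)\le2p\dim_\kk V(\Sigma).
\]

For the converses, note that $\Kup_\cc(F_g\times S^1)=0$ for all $g$, by \eqref{E:s} and Lemma~\ref{L:T}(c). Hence every completion vanishes on these manifolds. In characteristic zero, the ``only if'' part of (c) now follows from Propositions~\ref{P:etale} and~\ref{P:handle}. In characteristic $p$ there is nothing to prove, since every target category contains $\kk^{p-1}$.

Finally, let $\kk$ have characteristic zero, and suppose that $Z$ is a completion in $\svect_\kk$. This covers the case of $\vect_\kk$. Extend the scalars of $V$ and $Z$ to an algebraic closure $\bar\kk$. The handle operator remains non-nilpotent, so Proposition~\ref{P:etale} gives an \'etale algebra of dimension $-1$ in $\svect_{\bar\kk}$. This contradicts Lemma~\ref{L:super} and completes the proof of (b).\qed

\begin{remark}
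Let $\kk$ be algebraically closed of characteristic zero, and let $\cc$ be singular. By (c) and the universal property of $\Rep(S_{-1})$, a target category receives a completion of $\Sk_\cc$ if and only if it receives a linear symmetric monoidal functor from $\Rep(S_{-1})$. By Deligne's theorem \cite{De1}, a finitely generated symmetric tensor category of moderate growth has a tensor functor to $\svect_\kk$. Applying this to the subcategory generated by an \'etale algebra, we see from Lemma~\ref{L:super} that no symmetric tensor category of moderate growth receives a completion.
\end{remark}

\subsection{Mapping class group representations}
The obstruction in Theorem~\ref{T:main}(b) disappears if one asks $\iota$ to be natural only for diffeomorphisms.

\begin{proposition}\label{P:mcg}
Let $\cc$ be a singular chromatic category over a field of characteristic zero. There is a TQFT $Z\co\cob\to\svect_\kk$, equal to $\Kup_\cc$ on closed connected manifolds, such that $\Sk_\cc(\Sigma)$ is a direct summand of $Z(\Sigma)$ as a representation of the mapping class group, for every connected $\Sigma$.
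\end{proposition}
\begin{proof}
We first define an auxiliary non-compact TQFT $E$. It is a variant of the theories built from linear relations in \cite{FN,Kn}. Cohomology has coefficients in $\mathbb{F}_2$. For $\Sigma$ connected, let $E(\Sigma)$ be the space of $\kk$-valued functions on the set of linear subspaces of $H^1(\Sigma)$. For a connected cobordism $M$ with disconnected source, set $E(M)=0$. For a connected cobordism $M\co\Sigma_0\to\Sigma_1\sqcup\dots\sqcup\Sigma_m$ and subspaces $U_i\subset H^1(\Sigma_i)$ with $1\le i\le m$, let $U\subset H^1(M)$ consist of the classes restricting into every $U_i$. Set
\[
(E(M)\varphi)(U_1,\dots,U_m)=\begin{cases}\varphi(U|_{\Sigma_0})&\text{if restriction $U\to H^1(\Sigma_0)$ is injective,}\\0&\text{otherwise.}\end{cases}
\]

To check functoriality, consider a connected composite. If every piece has connected source, then the gluing graph is a tree. By Mayer--Vietoris, $H^1$ of the composite is the fiber product of the $H^1$ of the pieces. Restriction is then injective for the composite exactly when it is injective at each stage, and the formulas compose. If some piece has disconnected source, then either the composite has disconnected source or the gluing graph has a cycle. In the latter case a non-separating closed surface gives a nonzero class vanishing on the boundary. In both cases $E$ vanishes on the composite, as required.

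By Lemma~\ref{L:T}(a), the radicals $N(\Sigma)\subset\Sk_\cc(\Sigma)$ form a subtheory $N$. Let $V'=N\oplus(\Sk_\cc\otimes E)$. Here the direct sum is taken on connected surfaces, and connected cobordisms act by zero on mixed tensors. The pairings of $V'$ all vanish. Apply Theorem~\ref{T:construction} to $V'$, taking for $A$ the odd line and for $s\in N(S^2)$ the vector in \eqref{E:s}. We obtain a TQFT $Z$ with the required closed values.

By \eqref{E:ZM}, mapping classes act on $Z(\Sigma)=(V'(\Sigma)\otimes R^*)\oplus(V'(\bS)^*\otimes R)$ through their action on $V'$. So $V'(\Sigma)$ is a direct summand of $Z(\Sigma)$. Finally, the indicator function of the zero subspace spans a trivial direct summand of $E(\Sigma)$, so $\Sk_\cc(\Sigma)$ is a direct summand of $V'(\Sigma)$.
\end{proof}

\begin{thebibliography}{DGGPR}

\bibitem[At]{At} Atiyah, M., \emph{Topological quantum field theories}, Publ. Math. IH\'ES 68 (1988), 175--186.

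\bibitem[BDSV]{BDSV} Bartlett, B., Douglas, C., Schommer-Pries, C., Vicary, J., \emph{Modular categories as representations of the 3-dimensional bordism 2-category}, arXiv:1509.06811.

\bibitem[BD]{BD} Blanchet, C., De Renzi, M., \emph{Modular categories and TQFTs beyond semisimplicity}, arXiv:2011.12932.

\bibitem[BCG]{BCG} Bridges, N., Cui, S., Geer, N., \emph{Chromatic spherical and renormalized Reshetikhin--Turaev invariants for Drinfeld centers}, arXiv:2611.06708.

\bibitem[CGHP1]{CGHP1} Costantino, F., Geer, N., Ha\"ioun, B., Patureau-Mirand, B., \emph{Skein (3+1)-TQFTs from non-semisimple ribbon categories}, arXiv:2306.03225.

\bibitem[CGHP2]{CGHP2} Costantino, F., Geer, N., Ha\"ioun, B., Patureau-Mirand, B., \emph{Graded spherical skein 2+1-$G$-HQFT and modified Turaev--Viro invariants}, arXiv:2603.23440.

\bibitem[CGPT]{CGPT} Costantino, F., Geer, N., Patureau-Mirand, B., Turaev, V., \emph{Kuperberg and Turaev--Viro invariants in unimodular categories}, Pacific J. Math. 306 (2020), 421--450.

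\bibitem[CGPV]{CGPV} Costantino, F., Geer, N., Patureau-Mirand, B., Virelizier, A., \emph{Non-compact (2+1)-TQFTs from non-semisimple spherical categories}, arXiv:2302.04509.

\bibitem[De1]{De1} Deligne, P., \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002), 227--248.

\bibitem[De2]{De2} Deligne, P., \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[DR]{DR} De Renzi, M., \emph{On the relation between non-semisimple TQFTs}, arXiv:2609.31449.

\bibitem[DGGPR]{DGGPR} De Renzi, M., Gainutdinov, A., Geer, N., Patureau-Mirand, B., Runkel, I., \emph{3-dimensional TQFTs from non-semisimple modular categories}, Selecta Math. (N.S.) 28 (2022), Paper No. 42.

\bibitem[FN]{FN} Frohman, C., Nicas, A., \emph{The Alexander polynomial via topological quantum field theory}, CMS Conf. Proc. 12, Amer. Math. Soc., 1991, 27--40.

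\bibitem[GR]{GR} Gainutdinov, A., Runkel, I., \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. 156 (2020), 770--821.

\bibitem[Ke]{Ke} Kerler, T., \emph{On the connectivity of cobordisms and half-projective TQFT's}, Comm. Math. Phys. 198 (1998), 535--590.

\bibitem[Kn]{Kn} Knop, F., \emph{Tensor envelopes of regular categories}, Adv. Math. 214 (2007), 571--617.

\bibitem[La]{La} Lagiotis, T., \emph{Non-compact 3D TQFT and non-semisimplicity}, arXiv:2512.23698.

\bibitem[Li]{Li} Lim, G., \emph{All once-extended 3D TQFTs are Reshetikhin--Turaev theories}, arXiv:2608.26068.

\bibitem[RW]{RW} Runkel, I., Wang, Y., \emph{Non-semisimple open-closed 3d TFT}, arXiv:2608.08057.

\bibitem[Sa]{Sa} Sawin, S., \emph{Direct sum decompositions and indecomposable TQFTs}, J. Math. Phys. 36 (1995), 6673--6680.

\bibitem[TV]{TV} Turaev, V., Viro, O., \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992), 865--902.

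\end{thebibliography}
\end{document}
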